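# Tight complexity bounds for optimization in graphs with locational uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under locational uncertainty, one selects a feasible set of edges in a graph, and an adversary then places every vertex in its uncertainty set so as to maximize the total length of these edges. Bougeret, Omer and Poss proved that this problem is NP-hard for paths and for spanning trees, leaving Euclidean spanning trees open. They also solved the adversary's problem in time $\sigma^{O(tw)}$ times a polynomial, where $\sigma$ bounds the size of the sets and $tw$ is the treewidth.

We show that the spanning tree problem has no approximation scheme even on the real line. We then strengthen NP-hardness into an exact threshold: in every metric space, replacing each length by its worst-case value achieves the best ratio that can be guaranteed in polynomial time for all tractable nominal problems. This ratio is 5 for general metrics, 3 for forests and 2 on the line. The first two values improve the known bounds 9 and 6. Finally, the adversary's problem has approximation threshold exactly 3. Its dependence on $\sigma$ is unavoidable already in the Euclidean plane, but becomes polynomial in fixed dimension once an arbitrarily small error is allowed.

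## 1. Introduction

Let $\Pi$ be a problem that asks for a cheapest member of a family $\mathcal F$ of edge sets of a simple graph $\mathbb G$. Each vertex $i$ comes with a finite nonempty set $\mathcal U_i$ of possible positions in a metric space $(\mathcal M,d)$. We write $\mathcal U=\times_i\,\mathcal U_i$ for the set of scenarios and $\sigma=\max_i|\mathcal U_i|$. The robust counterpart of $\Pi$ is

$$\min_{F\in\mathcal F}c(F),\qquad\text{where}\quad c(F)=\max_{u\in\mathcal U}\sum_{ij\in F}d(u_i,u_j).\tag{LocRob-Π}$$

For a graph $G$, we write $c(G)$ for the cost of its edge set. Finding a scenario that attains $c(G)$ is the problem ADVERSARIAL. The function $c$ is monotone and subadditive, and it is additive on vertex-disjoint edge sets.

Bougeret, Omer and Poss (2023) studied this model for general $\Pi$. By reductions from PARTITION, they proved NP-hardness for the shortest path problem (SP) on the line and for the minimum spanning tree problem (MST) in a non-Euclidean metric. They left open the complexity of LocRob-MST in Euclidean spaces. For ADVERSARIAL, they ruled out a PTAS and proved W[1]-hardness in the treewidth $tw$, using the discrete metric. Their Theorem 1 solves ADVERSARIAL on $n$ vertices in time $O(n\cdot tw\cdot\sigma^{O(tw)})$.

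The known general approximation algorithm goes back to the work of Citovsky, Mayer and Mitchell (2017) on the traveling salesman problem. It minimizes

$$c^{\max}(F)=\sum_{ij\in F}d^{\max}_{ij},\qquad d^{\max}_{ij}=\max_{x\in\mathcal U_i,\ y\in\mathcal U_j}d(x,y).$$

Its guarantee is

$$\rho(\mathcal M)=\sup\frac{c^{\max}(G)}{c(G)},$$

where the supremum is over all graphs $G$ and uncertainty sets in $\mathcal M$ with $c(G)>0$. We denote by $\rho_f(\mathcal M)$ the same supremum over forests. Bougeret, Omer and Poss (2024) proved $\rho\le9$ and $\rho_f\le6$ in general, and $\rho\le4$ in Ptolemaic spaces, which include Euclidean spaces. They also obtained the ratios 3 for stars and 2 for paths, and an FPTAS for LocRob-SP.

Our contributions are the following. Inapproximability statements assume P ≠ NP.

- We settle the open problem on spanning trees. On the line and with $\sigma=2$, LocRob-MST has no PTAS, and it is NP-hard even on complete graphs (Theorem 1).
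- We prove that minimizing $c^{\max}$ is optimal in every metric space. For one fixed polynomial problem $\Pi$, no ratio below $\rho(\mathcal M)$ is achievable for LocRob-$\Pi$, whatever $\mathcal M$ is (Theorem 2).
- We compute this threshold. It is exactly **5** for general metrics, **3** for forests and **2** on the line. It is at most $16/7$ in Euclidean spaces (Theorem 4).
- We show that ADVERSARIAL in the Euclidean plane encodes every binary constraint satisfaction problem, preserving the domain size and any treewidth $t\ge2$ (Theorem 3). Hence it is W[1]-hard in $tw$ from dimension 2 on, and the factor $\sigma^{tw}$ is conditionally optimal. In contrast, in fixed dimension it has an approximation scheme that is FPT in $tw$ alone (Theorem 5).
- We prove that the approximation threshold of ADVERSARIAL is exactly **3** (Proposition 2 and Theorem 5).
- We show that no FPTAS for LocRob-SP can also be polynomial in $\sigma$, even in the plane, and we give a PTAS that is (Propositions 1 and 3).

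Section 2 contains the hardness results and Section 3 the algorithms. The appendix states the known results (A1)–(A5) that we use. Our algorithms treat distances as numbers given in the input. Our Euclidean reductions have an additive gap, so they do not rely on exact comparisons of square roots. We write $[P]$ for the indicator of a condition $P$.

## 2. Hardness results

### 2.1. Problem LocRob-Π

We begin with spanning trees on the line.

**Theorem 1.** *Let $\mathcal M=\mathbb R$.*

*(a) There is a constant $\alpha>1$ such that approximating LocRob-MST within $\alpha$ is NP-hard, even when each $\mathcal U_i$ is one of $\{0\}$, $\{1\}$, $\{-3\}$, $\{-3,3\}$.*

*(b) LocRob-MST is NP-hard when $\mathbb G$ is complete and $\sigma=2$.*

*Proof.* (a) Take an instance of 3-dimensional matching as in (A1), with $3q$ elements and $m\le Bq$ triples. We may assume that every element lies in a triple. The graph $\mathbb G$ has

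- two vertices $r$ and $r'$, fixed at $0$ and $-3$ respectively;
- one vertex per element, fixed at $1$;
- one vertex per triple, with uncertainty set $\{-3,3\}$.

We join $r$ to $r'$, and we join each triple to $r$, to $r'$ and to its three elements. A spanning tree has $N=1+3q+m\le(B+4)q$ edges.

Let $T$ be a spanning tree. For a triple $v$, let $a_v$ be the number of elements adjacent to $v$ in $T$, and let $b_v=[vr'\in T]$. The neighbors of $v$ have fixed positions in $[-3,3]$, and these sum to $a_v-3b_v$. So when $v$ is placed at $\pm3$, its edges have total length $3\deg_T(v)\mp(a_v-3b_v)$. Triples are pairwise nonadjacent and $rr'$ has length 3. Therefore

$$c(T)=3N+\sum_v|a_v-3b_v|.$$

Suppose that there is a perfect matching. Take the edge $rr'$, join each triple of the matching to $r'$ and to its elements, and join every other triple to $r$. This is a spanning tree of cost $3N$.

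Suppose instead that every matching has at most $(1-\eta)q$ triples. Call $v$ *full* if $a_v=3$ and $b_v=1$. Two full triples with a common element would form a 4-cycle with $r'$, so the full triples are disjoint. At least $3\eta q$ elements are thus adjacent in $T$ to a triple that is not full. Every such triple satisfies $|a_v-3b_v|\ge a_v/2$. Hence

$$c(T)\ge3N+\tfrac32\eta q\ge3N\Big(1+\frac{\eta}{2B+8}\Big).$$

(b) Let the positive integers $a_1,\dots,a_n$ form an instance of PARTITION, and let $R=\sum_ia_i$. We create two *hubs* with uncertainty set $\{-R,R\}$ and $n$ *items* with sets $\{a_i-(R+1),\,a_i+(R+1)\}$. Put $C_0=2R+n(2R+1)$.

Let $T$ be a spanning tree, and let $s$ be a proper coloring of $T$ by $\pm1$. Place the vertices of color $+1$ at their right position and the others at their left position. The length of an edge is at least the position of its $+1$ end minus that of its $-1$ end. Summing over the $n+1$ edges, and using the better of $s$ and $-s$, we get

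$$c(T)\ge C_0+\sum_{i=1}^n(\deg_T(i)-1)+\Big|\sum_{i=1}^ns_i\deg_T(i)\,a_i\Big|.\tag{1}$$

So $c(T)\ge C_0+1$ unless all items are leaves and $\sum_is_ia_i=0$.

Conversely, given a partition into two equal halves, join the hubs and attach one half to each hub. If a hub is at $sR$ with $s=\pm1$, the farthest position of item $i$ is at distance $2R+1-sa_i$. With the hubs at $s_1R$ and $s_2R$, the largest total length is therefore

$$n(2R+1)-(s_1+s_2)R/2+R|s_1-s_2|\le C_0.\qquad\square$$

Part (b) uses large numbers, as does the reduction of Bougeret et al. (2023) for paths. Running these constructions along many lines through the origin removes the large numbers.

**Proposition 1.** *In the Euclidean plane, with $\sigma$ part of the input, LocRob-SP is strongly NP-hard, and so is LocRob-MST on complete graphs. Neither has an FPTAS unless P = NP.*

*Proof.* We reduce from problem (A2), with sets $S_1,\dots,S_K\subseteq\{1,\dots,n\}$ of size four. Let $e_k$ be the unit vector of angle $\pi k/K$, and let $R=2nK^2$. If $e,e'\in\{\pm e_1,\dots,\pm e_K\}$ are not opposite, then $1+\langle e,e'\rangle\ge1-\cos(\pi/K)\ge2/K^2$. For $\lambda,\mu\ge R$, this gives

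$$\lambda+\mu-\|\lambda e-\mu e'\|=\frac{2\lambda\mu(1+\langle e,e'\rangle)}{\lambda+\mu+\|\lambda e-\mu e'\|}\ge\frac{R}{K^2}=2n.\tag{2}$$

*Paths.* Layer $i\in\{1,\dots,n\}$ has two vertices $(i,\xi)$, $\xi=\pm1$. The source and the sink form layers $0$ and $n+1$, and both are fixed at the origin. Consecutive layers are completely joined. For each $k$ and $s=\pm1$, vertex $(i,\xi)$ has the position

$$(-1)^i\big(R+[i\in S_k\text{ and }\xi=s]\big)\,s\,e_k.$$

When all inner vertices of a path use the same pair $(k,s)$, its length is twice the sum of their norms. So a path with more than $n$ inner vertices costs at least $2(n+1)R\ge2nR+6$.

Any other path corresponds to a choice of signs $\xi_1,\dots,\xi_n$. By (2), a scenario that uses two different pairs $(k,s)$ gives it length at most $2nR$. Its cost is thus $2nR+2\max_{k,s}|\{i\in S_k:\xi_i=s\}|$. This equals $2nR+4$ if the signs split every set evenly, and is at least $2nR+6$ otherwise.

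*Trees.* Two hubs have the positions $\pm Re_k$, and item $i$ has the positions $([i\in S_k]\pm(R+1))e_k$, for all $k$. Define $C_0$ as before. Inequality (1) holds on each line $\mathbb Re_k$ with $a_i=[i\in S_k]$. So every tree costs at least $C_0+1$ in a no-instance.

In a yes-instance, join the hubs and attach the items to them according to their signs. Suppose that a hub is at $sRe_k$. By (2), a farthest position of item $i$ is the one on the opposite ray, at distance $2R+1-s[i\in S_k]$. Each hub carries two items of every set. So with the hubs at $s_1Re_{k_1}$ and $s_2Re_{k_2}$, the items contribute at most $n(2R+1)-2s_1-2s_2$. If the hubs are opposite, then $s_1+s_2=0$. If they are not, their edge has length at most $2R-2n\le2R-4$. In both cases the total is at most $C_0$.

In both constructions, solutions have at most $2n+1$ edges and the gap is at least 1. We multiply all coordinates by $10(2n+1)$ and round them to integers. A gap of at least 1 remains, and all coordinates and costs are polynomially bounded. $\square$

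We now look for the best ratio that holds for all tractable nominal problems. In the problem SELECT, the edges of $\mathbb G$ are partitioned into groups, and each group comes with an explicit list of subsets of its edges. A feasible solution is the union of one subset from each list. One may think of choosing a route for each of several transit lines. For any edge weights, SELECT is solved by taking the cheapest subset in each list.

The next reduction uses many copies of a graph on which $c^{\max}/c$ is large. It makes it hard to tell whether the selected edges can be gathered into whole copies or must be scattered over different ones. The contrast between complete agreement and no agreement among $k$ labels comes from Feige (1998).

**Theorem 2.** *Let $\mathcal M$ be any metric space with at least two points, and let $1\le\alpha<\rho(\mathcal M)$. Unless P = NP, LocRob-SELECT has no polynomial-time $\alpha$-approximation, even when all positions lie in a fixed finite subset of $\mathcal M$. If $\alpha<\rho_f(\mathcal M)$, this holds even when $\mathbb G$ is a forest.*

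*Proof.* Fix a graph $G$ with uncertainty sets in $\mathcal M$ such that $\gamma=c^{\max}(G)/c(G)>\alpha$. For the second claim, take $G$ to be a forest. Let $e_1,\dots,e_k$ be its edges, and fix $0<\delta<(1-\alpha/\gamma)/k^2$. Take a LABEL COVER instance as in (A3).

A *test* is a tuple $\tau=(w,v_1,\dots,v_k)$, where $w$ is a right vertex and $v_1,\dots,v_k$ are neighbors of $w$, with repetitions allowed. Since $k$ is a constant, the number $N$ of tests is polynomial.

For each test $\tau$ and each right label $b$, the graph $\mathbb G$ contains a vertex-disjoint copy of $G$, with the same uncertainty sets as $G$. We denote by $(\tau,b,s)$ the edge $e_s$ of this copy. The group of a left vertex $v$ consists of the edges $(\tau,b,s)$ with $v_s=v$. For each left label $a$, the list of this group contains the subset

$$\{(\tau,\pi_{vw}(a),s)\ :\ \tau=(w,v_1,\dots,v_k),\ v_s=v\}.$$

A feasible solution is thus given by a labeling $(a_v)$ of the left vertices. In test $\tau$, it selects $e_s$ in the copy indexed by $b_s=\pi_{v_sw}(a_{v_s})$. The cost is additive over the copies. So a test contributes $c(G)$ if $b_1=\dots=b_k$, and it contributes $c^{\max}(G)$ if $b_1,\dots,b_k$ are pairwise distinct.

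If the instance is satisfiable, the optimum is at most $Nc(G)$. An $\alpha$-approximation then returns a labeling of cost at most $\alpha Nc(G)$. Let $\theta$ be the fraction of tests in which two of the $b_s$ coincide. We have $(1-\theta)\gamma\le\alpha$, so $\theta>k^2\delta$.

Let $q_w(b)$ be the fraction of neighbors $v$ of $w$ with $\pi_{vw}(a_v)=b$. In a uniformly random test, $w$ is uniform and the $v_s$ are independent uniform neighbors of $w$. Hence

$$\theta\le\binom k2\,\mathbb E_w\sum_bq_w(b)^2\le k^2\,\mathbb E_w\max_bq_w(b).$$

Giving each $w$ a label that maximizes $q_w$ therefore satisfies more than a fraction $\delta$ of the constraints. This can be checked in polynomial time, and it is impossible in a no-instance. $\square$

### 2.2. Problem ADVERSARIAL

Our first reduction uses a type of metric familiar from facility location (Guha and Khuller 1999). Split a set of points into two sides. Put distinct points of the same side at distance 2, and put each pair from opposite sides at distance 1 or 3, arbitrarily. Every triangle has an edge of length 2, so the triangle inequality holds. We call this a *two-sided metric*.

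**Proposition 2.** *For every $\alpha<3$, approximating ADVERSARIAL within $\alpha$ is NP-hard.*

*Proof.* Let $G$ be the graph of a LABEL COVER instance as in (A3), with $m$ edges. The positions of a vertex $v$ are the pairs $(v,a)$, where $a$ is a label for $v$. The bipartition of $G$ splits the positions into two sides. For $v$ on the left and $w$ on the right, we put $(v,a)$ and $(w,b)$ at distance 3 if $vw$ is an edge and $\pi_{vw}(a)=b$, and at distance 1 otherwise.

A scenario is a labeling. If it satisfies a fraction $\varphi$ of the constraints, its length is $m(1+2\varphi)$. So it is NP-hard to distinguish $c(G)=3m$ from $c(G)\le(1+2\delta)m$. $\square$

We turn to treewidth. Given a tree decomposition of width $t$, dynamic programming solves an instance $I$ of ADVERSARIAL in time

$$\sigma^{t+1}|I|^{O(1)};\tag{3}$$

see Bougeret et al. (2023, Appendix B). On the line, convexity lets us keep only the two extreme points of each set, so $\sigma$ can be replaced by 2. We show that nothing similar happens in the plane.

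A *binary CSP* consists of a simple graph $H$, a domain $\{1,\dots,q\}$, and a set of forbidden pairs of values for each edge. It is satisfiable if the vertices can be given values that avoid all forbidden pairs.

**Theorem 3.** *Given a binary CSP with graph $H$ and domain size $q\ge2$, one can build, in time polynomial in $|H|$ and $q$, an integer $C$ and an instance $G$ of ADVERSARIAL in the Euclidean plane such that:*

1. *$\sigma\le q$, and all coordinates are polynomially bounded integers;*
2. *$c(G)\ge C$ if the CSP is satisfiable, and $c(G)\le C-3$ otherwise;*
3. *a tree decomposition of $H$ of width $t$ yields, in polynomial time, one of $G$ of width at most $\max(t,2)$.*

*Proof.* We first write each constraint as a sum of absolute values, up to quadratic terms in single variables. Long horizontal edges will produce the absolute values, and long vertical edges will cancel the quadratic terms.

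*Encoding the constraints.* Let $H$ have $n$ vertices. Choose distinct primes $m_1,\dots,m_n>q$ of polynomial size, and encode the value $a$ of vertex $i$ by $x_i=am_i$. For $i\neq j$, the sum $am_i+bm_j$ determines $b$ modulo $m_i$, and hence determines $(a,b)$. For an edge $e=ij$, let $S_e$ be the set of sums that come from forbidden pairs.

Let $M=2q\max_im_i+1$. For each integer $h\in[-M,M]$, put

$$\lambda_{e,h}=2+2[h\in S_e]-[h-1\in S_e]-[h+1\in S_e]\in\{0,\dots,4\}.$$

For integers $y$ and $h$ with $|y|\le M$, we have

$$2|y-h|-|y-h-1|-|y-h+1|=-2[y=h],\qquad\sum_{h=-M}^M|y-h|=y^2+M(M+1).$$

Since $S_e\subseteq[1,M-1]$, these identities give

$$\sum_{h=-M}^M\Big(\lambda_{e,h}|x_i+x_j-h|+2|x_i-x_j-h|\Big)=4(x_i^2+x_j^2)+4M(M+1)-2[x_i+x_j\in S_e].\tag{4}$$

*The instance.* The graph $G$ contains the vertices of $H$ but not its edges. Vertex $i$ has the $q$ positions

$$\big(2x_i,\ -8\deg_H(i)\,x_i^2\big),\qquad x_i\in\{m_i,2m_i,\dots,qm_i\}.$$

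For a large integer $L$, we add the following.

- For each vertex $i$, a pendant neighbor fixed at $(0,-L)$.
- For each edge $e=ij$ and each $h$, $\lambda_{e,h}$ paths $i\,z\,j$, where $z$ is new and has the positions $(h\pm L,0)$.
- For each edge $e=ij$, oriented arbitrarily, and each $h$, two paths $i\,z\,z'\,j$, where $z$ and $z'$ are new and have the positions $(h\pm L,0)$ and $(\pm L,0)$ respectively.

We set $Q=8nM^2$ and $L=|E(G)|\,Q^2$. Property 1 is clear. For property 3, start from a bag containing $i$ and $j$. Attach the bag $\{i,j,z\}$ for each path, followed by $\{j,z,z'\}$ if the path has three edges. Pendant vertices need bags of size two.

*The cost.* Define the *reduced length* of a pendant edge as its vertical extent, and that of any other edge as its horizontal extent. The edges $zz'$ are horizontal. Every other edge has reduced length $\ell\ge L/2$ and extent at most $Q$ in the other direction. Its length thus exceeds $\ell$ by at most $Q^2/(2\ell)\le Q^2/L$. So in every scenario, the total length lies between the total reduced length and that value plus 1.

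Fix the $x_i$ and maximize the reduced length over the other vertices.

- The pendant edge at $i$ contributes $L-8\deg_H(i)x_i^2$.
- A path $i\,z\,j$ has reduced length $2L\mp2(x_i+x_j-h)$, so it contributes $2L+2|x_i+x_j-h|$.
- A path $i\,z\,z'\,j$ has reduced length $4L\mp2(x_i-x_j-h)$ when $z$ and $z'$ use opposite signs, and at most $2L+4M\le4L$ otherwise. It contributes $4L+2|x_i-x_j-h|$.

By (4), the quadratic terms cancel, and the total equals

$$C-4\sum_{e=ij}[x_i+x_j\in S_e],\qquad C=nL+\sum_e\Big(2L\sum_h\lambda_{e,h}+8L(2M+1)+8M(M+1)\Big).$$

The sum on the left counts the violated constraints, which proves property 2. $\square$

**Corollary 1.** *In the Euclidean plane, ADVERSARIAL parameterized by $tw$ is W[1]-hard. Moreover, for any fixed $\sigma\ge2$ and $\varepsilon>0$, it cannot be solved in time $(\sigma-\varepsilon)^t|I|^{O(1)}$, given a tree decomposition of width $t$, unless tw-SETH fails.*

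*Proof.* Finding a $k$-clique is a binary CSP with $H=K_k$, so the first claim follows from (A4). For $\sigma\ge3$, apply Theorem 3 to $\sigma$-COLORING and use (A5). For $\sigma=2$, use (A5) and the observation of Bougeret et al. (2023) that MAX-CUT is the case $\mathcal U_i=\{0,1\}$. $\square$

**Remark 1.** Greilhuber et al. (2026) determine the optimal base of the exponent for finite-valued CSPs with lists over any fixed finite language. Theorem 3 instead realizes every binary CSP by planar distances, uniformly in the domain size. Like these authors, we rely on tw-SETH, because refutations of ETH and SETH have been announced; see their introduction.

## 3. Approximation algorithms

### 3.1. Worst-case distances

Let $D_i$ be the diameter of $\mathcal U_i$. Following Bougeret et al. (2024), let $\tilde u_i$ be a uniformly random endpoint of a fixed diameter of $\mathcal U_i$, chosen independently for each $i$. Put $\bar d_{ij}=\mathbb E\,d(\tilde u_i,\tilde u_j)$. The distances from any point to the two endpoints sum to at least $D_i$. Hence, for every graph $G$,

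$$\max(D_i,D_j)\le2\bar d_{ij}\qquad\text{and}\qquad\sum_{ij\in E(G)}\bar d_{ij}\le c(G).\tag{5}$$

**Theorem 4.** *Over all metric spaces, $\sup\rho(\mathcal M)=5$ and $\sup\rho_f(\mathcal M)=3$. Furthermore, $\rho(\mathbb R)=\rho_f(\mathbb R)=2$, and $2\le\rho(\mathbb R^p)\le16/7$ for every Euclidean space $\mathbb R^p$.*

*Proof. General graphs.* The triangle inequality and (5) give $d^{\max}_{ij}\le D_i+\bar d_{ij}+D_j\le5\bar d_{ij}$. So $c^{\max}(G)\le5c(G)$.

For the lower bound, let $G=(V,E)$ be a connected $k$-regular graph of girth at least 6, with $k\ge3$. Incidence graphs of projective planes provide arbitrarily large $k$. Let $\mathcal U_i=\{p_{i,e}:e\ni i\}$. We use the shortest path metric of the following network.

- Any two points of the same set $\mathcal U_i$ are joined by a link of length 2.
- For each edge $e=ij$, the points $p_{i,f}$ and $p_{j,g}$ are joined by a link of length 1 whenever $f\ne e$ and $g\ne e$.

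For $e=ij$, we have $d(p_{i,f},p_{j,g})\le1+2[f=e]+2[g=e]$. In a scenario, each vertex designates a single edge, so $c(G)\le|E|+2|V|$.

We claim that $d(p_{i,e},p_{j,e})\ge5$. Suppose that some path between these points has length at most 4. Its unit links project to a walk from $i$ to $j$ in $G$ with at most four edges. Because of the girth, no such walk reaches $j$ without using $e$. So the walk uses $e$, and first does so from $i$ to $j$. That link starts at a point $p_{i,f}\neq p_{i,e}$, so the part of the path before it has length at least 2. Symmetrically, the part after the last use of $e$ has length at least 2. The path then has length at least 5, a contradiction. Therefore

$$\frac{c^{\max}(G)}{c(G)}\ge\frac{5|E|}{|E|+2|V|}=\frac{5k}{k+4}.$$

*Forests.* Root every component. For a vertex $j$ with parent $i$, let $y_j\in\mathcal U_j$ belong to a pair attaining $d^{\max}_{ij}$. For a root $j$, choose $y_j$ arbitrarily. Then $d^{\max}_{ij}\le D_i+d(y_i,y_j)$. Summed over the edges, the first terms give at most $2c(G)$ by (5). The second terms give at most $c(G)$, since $y$ is a scenario.

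For the lower bound, take a star whose center has positions $x_1,\dots,x_k$ and whose leaves are fixed at $p_1,\dots,p_k$. In the two-sided metric with $d(x_l,p_j)=1+2[l=j]$, the ratio is $3k/(k+2)$.

*Euclidean spaces.* The path with sets $\{0\},\{0,1\},\{1\}$ has ratio 2, as noted by Bougeret et al. (2024).

For the upper bounds, let $z_i$ and $r_i$ be the center and radius of the smallest ball containing $\mathcal U_i$. The center is a convex combination of points of $\mathcal U_i$ on the boundary sphere. So there are independent random points $X_i\in\mathcal U_i$ with $\mathbb EX_i=z_i$ and $\|X_i-z_i\|=r_i$.

Fix an edge $ij$, and put $\ell=\|z_i-z_j\|$ and $s=\ell+r_i+r_j\ge d^{\max}_{ij}$. We may assume $s>0$. It suffices to show that $\mathbb E\|X_i-X_j\|$ is at least $s/2$ on the line and at least $7s/16$ in general.

On the line, this expectation is the average of $s$, $|s-2\ell|$, $|s-2r_i|$ and $|s-2r_j|$. The last three numbers sum to at least $s$, so the average is at least $s/2$.

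In general, for any point $v$, Jensen's inequality gives $\mathbb E\|X_j-v\|\ge\|z_j-v\|$. The Cauchy–Schwarz inequality gives

$$r_j\,\mathbb E\|X_j-v\|\ge\mathbb E\langle X_j-z_j,X_j-v\rangle=r_j^2.$$

Let $W=\|X_i-z_j\|$, so that $W+r_j\le s$ and $\mathbb EW^2=\ell^2+r_i^2$. Conditioning on $X_i$, we obtain

$$\mathbb E\|X_i-X_j\|\ge\mathbb E\max(W,r_j)\ge\mathbb E\Big(r_j+\frac{W^2-r_j^2}{s}\Big)=r_j+\frac{\ell^2+r_i^2-r_j^2}{s}.$$

Averaging this bound with the one obtained by exchanging $i$ and $j$ yields

$$\mathbb E\|X_i-X_j\|\ge\frac{s-\ell}2+\frac{\ell^2}s=\frac{7s}{16}+\frac{(\ell-s/4)^2}{s}\ge\frac{7s}{16}.\qquad\square$$

**Corollary 2.** *Suppose that $\Pi$ has a polynomial-time $\beta$-approximation for nonnegative edge weights. Then LocRob-$\Pi$ can be approximated within $5\beta$ in general, within $3\beta$ if all feasible solutions are forests, within $2\beta$ on the line, and within $16\beta/7$ in Euclidean spaces. Unless P = NP, none of the constants 5, 3 and 2 can be lowered by any polynomial-time algorithm, even for $\beta=1$.*

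*Proof.* We argue as in Bougeret et al. (2024, Theorem 1). Let $F$ be $\beta$-approximate for the weights $d^{\max}$, and let $F^*$ be optimal for $c$. Then $c(F)\le c^{\max}(F)\le\beta c^{\max}(F^*)$, and we apply Theorem 4 to $F^*$. The last claim follows from Theorems 2 and 4. $\square$

### 3.2. Problem ADVERSARIAL

The next theorem removes $\sigma$ from the exponential factor in (3), at the price of an approximation. By Corollary 1, some error is needed in part (a) unless FPT = W[1]. By Proposition 2, the ratio in part (b) is optimal.

**Theorem 5.** *(a) Let $\mathcal M=\mathbb R^p$ with any norm, and let $0<\varepsilon<1$. Given a tree decomposition of $G$ of width $t$, a scenario of length at least $(1-\varepsilon)c(G)$ can be found in time $(9/\varepsilon)^{p(t+1)}|I|^{O(1)}$.*

*(b) For every graph and every metric, a scenario of length at least $c(G)/3$ can be found in polynomial time.*

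*Proof.* (a) Greedily choose a maximal subset $\mathcal N_i\subseteq\mathcal U_i$ whose points are at pairwise distance greater than $\varepsilon D_i/4$. Since $\mathcal U_i$ lies in a ball of radius $D_i$, comparing volumes gives $|\mathcal N_i|\le(1+8/\varepsilon)^p\le(9/\varepsilon)^p$.

Move each point of an optimal scenario to a nearest point of $\mathcal N_i$. By (5), the loss is at most

$$\frac\varepsilon4\sum_{ij\in E(G)}(D_i+D_j)\le\varepsilon\,c(G).$$

It remains to run algorithm (3) on the sets $\mathcal N_i$.

(b) We use the standard linear relaxation. Its variables are a probability distribution $\mu_i$ on $\mathcal U_i$ for each vertex, and a distribution $\mu_{ij}$ on $\mathcal U_i\times\mathcal U_j$ with marginals $\mu_i$ and $\mu_j$ for each edge. It maximizes $\sum_{ij}\mathbb E_{\mu_{ij}}d$, and its value is at least $c(G)$.

Take an optimal solution and draw the $u_i\sim\mu_i$ independently. For an edge $ij$, also draw $(x,y)\sim\mu_{ij}$ independently of $u$. Then

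$$d(x,y)\le d(x,u_j)+d(u_i,u_j)+d(u_i,y).$$

Each of the three pairs on the right has distribution $\mu_i\times\mu_j$. So $\mathbb E_{\mu_{ij}}d\le3\,\mathbb E\,d(u_i,u_j)$, and the expected length of $u$ is at least $c(G)/3$. Fixing the vertices one at a time by conditional expectations makes the algorithm deterministic. $\square$

### 3.3. Shortest paths

Unlike spanning trees, paths admit a PTAS for arbitrary $\sigma$. The proof uses the shifting technique of Baker (1994).

**Proposition 3.** *For every integer $k\ge2$ and every metric, LocRob-SP on $n$ vertices can be approximated within $1+2/k$ using $n^{O(k)}\sigma^2$ arithmetic operations.*

*Proof.* Let $w_{ij}$ be the least cost $c(P)$ of an $i$–$j$ path $P$ with at most $k$ edges, or $+\infty$ if there is none. We enumerate these paths and evaluate each in $O(k\sigma^2)$ operations by dynamic programming.

We then compute a shortest path from the source to the sink for the weights $w$; let $\omega$ be its length. The union of the corresponding short paths contains a source–sink path of $\mathbb G$, which we return. By monotonicity and subadditivity, its cost is at most $\omega$.

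Let $P^*$ be optimal, and number its edges consecutively. It is the union of two matchings, on each of which $c=c^{\max}$. So $c^{\max}(P^*)\le2c(P^*)$. For some residue modulo $k$, the set $J$ of edges with that residue thus satisfies $c^{\max}(J)\le2c(P^*)/k$.

Removing $J$ leaves vertex-disjoint paths with fewer than $k$ edges each. Their costs sum to $c(P^*\setminus J)\le c(P^*)$. These paths and the single edges of $J$ cut $P^*$ into pieces with at most $k$ edges, so $\omega\le(1+2/k)c(P^*)$. $\square$

## 4. Concluding remarks

We have obtained exact approximation thresholds for the general robust problem and for the adversarial problem. We have also shown that the hardness of spanning trees starts in dimension 1, and that the parameterized hardness of ADVERSARIAL starts in dimension 2.

Two constants remain undetermined. First, Theorem 2 identifies the Euclidean threshold as $\rho(\mathbb R^p)$, but for $p\ge2$ we have only placed it in $[2,16/7]$. Second, the thresholds of Corollary 2 are attained by SELECT, and a particular problem may be easier, as Proposition 3 shows. For LocRob-MST, we have proved that the threshold is greater than 1 and at most 3, and we do not know its value.

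## Appendix. Known hardness results

**(A1) Bounded 3-dimensional matching** (Petrank 1994). There are constants $B$ and $\eta>0$ for which the following is NP-hard. Given triples on $3q$ elements, with each element in at most $B$ triples, distinguish the case where there are $q$ disjoint triples from the case where every family of disjoint triples has size at most $(1-\eta)q$.

**(A2) Positive 2-in-4 satisfiability** (a case of the dichotomy of Schaefer 1978). Given sets $S_1,\dots,S_K\subseteq\{1,\dots,n\}$ of size four, it is NP-complete to decide whether there are signs $\xi_i=\pm1$ with $\sum_{i\in S_k}\xi_i=0$ for all $k$.

**(A3) LABEL COVER** (Arora et al. 1998, Raz 1998). An instance consists of a simple bipartite graph whose right vertices all have the same degree, label sets $\Sigma$ for the left side and $\Sigma'$ for the right side, and a map $\pi_{vw}:\Sigma\to\Sigma'$ for each edge. A labeling satisfies the constraint of $vw$ if $\pi_{vw}$ sends the label of $v$ to the label of $w$. For every $\delta>0$, there are fixed label sets for which it is NP-hard to distinguish satisfiable instances from those in which every labeling satisfies at most a fraction $\delta$ of the constraints.

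**(A4) CLIQUE** (see Downey and Fellows 2013). Deciding whether a graph has a clique of size $k$ is W[1]-hard with parameter $k$.

**(A5) The hypothesis tw-SETH** (Lampis 2026; see also Greilhuber et al. 2026). It asserts that, for every $\varepsilon>0$, satisfiability of a CNF formula $\phi$ cannot be decided in time $(2-\varepsilon)^t|\phi|^{O(1)}$, given a tree decomposition of width $t$ of its primal graph. Under this hypothesis, for graphs given with a decomposition of width $t$, MAX-CUT has no $(2-\varepsilon)^tn^{O(1)}$ algorithm, and $q$-COLORING has no $(q-\varepsilon)^tn^{O(1)}$ algorithm for any $q\ge3$.
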